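\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\newcommand{\RR}{\mathbf R}
\newcommand{\Sp}{\mathbf S}
\newcommand{\R}{\mathrm R}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\e}{\mathrm e}
\newcommand{\reg}{\mathrm{reg}}

\title{Dimension-free rigidity of cylinders and the sharp radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Ricci shrinker that is close to a round cylinder on a large compact set is that cylinder, by a theorem of Colding and Minicozzi. We improve this in two ways. First, the closeness can be measured by one numerical constant for all cylinders $\Sp^\ell\times\RR^k$, on a tube of radius $\sqrt{2k}+O(\sqrt{\log(k+1)})$. For an arbitrary closed Einstein factor we get exact splitting, with constants that depend only on a curvature bound. Second, when the constant may depend on the cylinder, the set does not have to be large. Every tube around the core is enough, however thin, and a ball centered on the core of a round cylinder is enough exactly when its radius exceeds $\pi\sqrt{(\ell-1)/2}$.

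The proofs use no gauge fixing and no iteration. The main tool is a Pohozaev inequality for Hessians of eigenfunctions.
\end{abstract}

\maketitle

\section{Introduction}

A shrinker is a complete connected manifold $(M^n,g)$ with a function $f$ such that
\[
\Ric+\Hess_f=\tfrac12\, g\,,\qquad S+|\nabla f|^2=f\,,
\]
where $S$ is the scalar curvature. A cylinder is a shrinker $\Sigma=N^\ell\times\RR^k$, where $N$ is closed with $\Ric_N=\frac12 g_N$, the potential is $\bar f=\frac{|x|^2}4+\frac\ell2$, and $\ell\ge2$, $k\ge1$, $n=\ell+k$. Its core is $N\times\{0\}$. It is round if $N$ is the sphere $\Sp^\ell$ of radius $\sqrt{2(\ell-1)}$.

Round cylinders are strongly rigid: they can be recognized from an approximate picture of a compact piece. This leaves two questions:
\begin{itemize}
\item Does the picture have to become more accurate as the dimension grows?
\item How large does the piece have to be?
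\end{itemize}

\subsection{What was known?}
Colding and Minicozzi \cite{CM} proved strong rigidity for all round cylinders, and for Einstein factors satisfying a spectral condition. They assume smooth closeness on $\{f\le R\}$ for a sufficiently large $R=R(n)$. Li and Wang \cite{LW} independently treated $\Sp^{n-1}\times\RR$. Li and Zhang \cite{LZ} allowed Gromov--Hausdorff closeness, quotients and more Einstein factors, and Bamler and Lai \cite{BL} gave another proof for round cylinders. Most recently, Fang and Li \cite{FL} proved that $N\times\RR^k$ and its smooth quotients are rigid whenever the Einstein manifold $N$ is rigid as a shrinker. In these results the model is fixed, the closeness is allowed to depend on it, and the compact set is taken sufficiently large.

\subsection{Rigidity independent of the dimension}
The norm $|T|$ of a tensor always means the square root of the sum of the squares of its components in an orthonormal frame. We say that $M$ is \emph{$\epsilon$-close to $\Sigma$ on} an open set $\Omega\subset M$ if there is a local diffeomorphism $\Psi:\Omega\to\Sigma$ such that, at each point of $\Omega$,
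\begin{equation}\label{e:close}
\sum_{j\le2}|\bar\nabla^j(g-\bar g)|+\sum_{j\le1}|\bar\nabla^j(\Ric-\overline{\Ric})|+|S-\bar S|\le\epsilon\,.
\end{equation}
Here $\bar g$ is the pull-back of the metric of $\Sigma$, and bars and norms refer to $\bar g$. In a fixed dimension, \eqref{e:close} follows from $C^3$ closeness of the metrics. The Ricci and scalar curvatures are listed separately because taking a trace can cost a factor $\sqrt n$. For instance, the curvature tensors of $\Sp^{\ell+1}$ and $\Sp^\ell\times\RR$ differ by only $O(\ell^{-1/2})$. The map $\Psi$ need not be injective, and the potentials are not compared.

\begin{Thm}\label{t:round}
There are numerical constants $\epsilon_0,C_0>0$ with the following property for all $\ell\ge2$ and $k\ge1$. If a shrinker $M^n$ is $\epsilon_0$-close to $\Sp^\ell\times\RR^k$ on
\[
\Big\{f<\tfrac n2+C_0\sqrt{k\log(k+1)}\Big\}\,,
\]
then there is an isometry from $M$ to $\Sp^\ell\times\RR^k$ that preserves the potential.
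\end{Thm}

On the model, this set lies in the tube $|x|<\sqrt{2k}+2C_0\sqrt{\log(k+1)}$. In particular, a neck $\Sp^{n-1}\times\RR$ is recognized from a piece of fixed length, seen with fixed accuracy, in every dimension.

For other Einstein factors, the only quantity that matters is the size of the curvature acting on symmetric $2$-tensors, $\R(h)_{ij}=\R_{irjs}h_{rs}$. The sign convention is $\R(g)=\Ric$.

\begin{Thm}\label{t:einstein}
There is a numerical constant $c>0$, and for each $K\ge1$ a constant $C_K$, with the following property. Let $\Sigma=N^\ell\times\RR^k$ be any cylinder with $|\R_N(h)|\le K|h|$ for all symmetric $h$. If a shrinker $M^n$ is $(c/K)$-close to $\Sigma$ on
\[
\Big\{f<\tfrac n2+C_K\sqrt{k\log(k+1)}\Big\}\,,
\]
then $M=N'\times\RR^k$, where $N'$ is a closed shrinker whose underlying manifold covers $N$.
\end{Thm}

The constants are effective. They do not depend on $\ell$ or $k$, nor on the volume, injectivity radius or spectrum of $N$. One can take $K=1$ for every $N$ with nonnegative sectional curvature, and so for every Einstein symmetric space of compact type. Indeed, if $h$ has eigenvalues $h_i$, then $|\langle\R_N(h),h\rangle|=|\sum\R_{ijij}h_ih_j|\le\frac12|h|^2$.

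\subsection{How much of a shrinker has to be seen?}
Now fix the model, and let $U\subset\Sigma$ be open. We say that $M^n$ \emph{contains an $\epsilon$-copy of $U$} if there is a smooth embedding $\Phi:U\to M$ with
\[
|\Phi^*g-\bar g|+|f\circ\Phi-\bar f|\le\epsilon\,.
\]
No derivatives are controlled. Shrinkers of dimension at most three are classified, so we take $n\ge4$.

\begin{Thm}\label{t:radius}
Let $\Sigma=N^\ell\times\RR^k$ be a cylinder of dimension $n\ge4$ and let $r>0$.
\begin{enumerate}
\item Given a $C^\infty$ neighborhood $\mathcal U$ of $g_N$, there is $\epsilon>0$ such that every shrinker containing an $\epsilon$-copy of $N\times B_r(0)$ is isometric to $(N,g')\times\RR^k$ for a shrinker metric $g'\in\mathcal U$. In particular, if $N$ is rigid as a shrinker and $\epsilon$ is small, then it is isometric to $\Sigma$.
\item Let $N=\Sp^\ell$ and let $o$ lie on the core. There is $\epsilon>0$ such that $\Sigma$ is the only shrinker containing an $\epsilon$-copy of $B_r(o)$ if and only if $r>\pi\sqrt{(\ell-1)/2}$.
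\item Let $N=\Sp^\ell$ and $\kappa>\frac12$. For every $r>0$ there is $\epsilon>0$ such that $\Sigma$ is the only shrinker that contains an $\epsilon$-copy of $B_r(o)$ and has $\int_M\e^{-f}\ge\kappa\int_\Sigma\e^{-\bar f}$. This fails for $\kappa=\frac12$.
\end{enumerate}
\end{Thm}

By (1), the large constant $R(n)$ of \cite{CM} can be replaced by any $R>\frac\ell2=\min\bar f$. Part (1) also recovers the theorem of \cite{FL} for product cylinders, since Gromov--Hausdorff convergence of shrinkers to a smooth shrinker of the same dimension is smooth \cite{LLW}.

\subsection{What goes into the proofs?}
Let $\cL=\Delta-\nabla_{\nabla f}$ and $F=f-\frac n2$. A shrinker splits off a line exactly when $-\cL$ has the eigenvalue $\frac12$, \cite{CxZ}. Near a cylinder there are eigenvalues close to $\frac12$, and we must show that $k$ of them equal $\frac12$.

Suppose that $v$ has eigenvalue slightly above $\frac12$ and that $\nabla v$ points roughly along the Euclidean factor. We estimate $\int F\,|\Hess_v|^2\e^{-f}$ in two ways. Since $F$ is itself an eigenfunction, the Bochner formula shows that it is a definite negative multiple of $\|\Hess_v\|^2$. Since $\Hess_v$ is an eigentensor of $L=\cL+2\R$, a Pohozaev identity shows that it is at least a small negative multiple of $\|\Hess_v\|^2$. Hence $\Hess_v=0$. Both estimates are quadratic in $\Hess_v$, so it does not matter how small $\Hess_v$ is. The region where we know nothing has $F>0$, and so contributes with the favorable sign.

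Two more ideas remove the dimension. A cutoff with a Gaussian profile absorbs errors that would otherwise grow with $k$. The dependence on $\ell$ comes from the fact that $\Sp^\ell$ has $\ell+1$ eigenvalues within $O(1/\ell)$ of $\frac12$, whose eigenfunctions can mix with the Euclidean ones. We treat the whole cluster at once by integrating both estimates along the heat flow.

For Theorem \ref{t:radius}, we show that a limit of shrinkers which contains an open piece of a smooth shrinker is a finite quotient of its universal cover. The hypotheses then determine the group.

\subsection{Related ideas and remaining questions}
The use of eigenfunctions with eigenvalue near $\frac12$, and of the equation for their Hessians, is taken from the propagation of almost splitting in \cite{CM}. Fang and Li \cite{FL} found that a single radial test detects every Jacobi field on an Einstein cylinder that varies along the axis. The sign that we use is a counterpart of theirs, computed on the unknown shrinker instead of the model. It also resembles the Pohozaev identity of Giga and Kohn \cite{GK} for self-similar solutions of the semilinear heat equation. For the Gaussian shrinker, rigidity from a small ball is known, see \cite{LLW} and Chan--Zhang \cite{ChZ}. There the limit is a cone with a smooth tip, which is not available for cylinders.

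The constants in Theorem \ref{t:radius} come from compactness. We do not know whether a dimension-free accuracy suffices on thin tubes, or whether the radius in Theorem \ref{t:round} is optimal. Theorems \ref{t:round} and \ref{t:einstein} do not cover quotients that twist the Euclidean factor. Products with a general non-Einstein shrinker are not treated.

\section{Eigenfunctions on a shrinker}

In this section and the next, integrals and $L^p$ norms are taken with respect to the probability measure $\nu$ proportional to $\e^{-f}dv_g$, and $\|\cdot\|$ is the $L^2$ norm. We write $\dv_f=\dv-\iota_{\nabla f}$ and $H_u=\Hess_u$.

We first recall some standard facts. We have $S\ge0$, \cite{Ch}. The volume grows polynomially and, if $p$ is a minimum point of $f$, then
\begin{equation}\label{e:growth}
\tfrac14\big(d(p,\cdot)-5n\big)_+^2\le f\le\tfrac14\big(d(p,\cdot)+\sqrt{2n}\big)^2\,,
\end{equation}
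see \cite{CZ,HM}. The operator $\cL$ has discrete spectrum, \cite{HN,CxZ}, and $F=f-\frac n2$ is an eigenfunction, $\cL F=-F$. For every function $u$,
\begin{equation}\label{e:comm}
\dv_fH_u=\cL\nabla u=\nabla(\cL+\tfrac12)u\,,\qquad LH_u=H_{(\cL+1)u}\,,
\end{equation}
see \cite[Section 2]{CM}. Finally, $\Ric+\Hess_f=\frac12g$ gives three dimension-free inequalities for $\nu$ and $P_t=\e^{t\cL}$, \cite{BE,BGL}:
\begin{gather}
|\nabla P_tu|\le P_t|\nabla u|\,,\qquad \|P_tu\|_{L^p}\le\|u\|\quad\text{if }\e^t\ge p-1\,,\label{e:hyper}\\
\nu\Big(u\ge\int u+r\Big)\le\e^{-r^2/4}\quad\text{if $u$ is $1$-Lipschitz and $r\ge0$}\,.\label{e:conc}
\end{gather}

The next lemma holds on every shrinker.

\begin{Lem}\label{l:ids}
If $u,v\in L^2$ satisfy $\cL u=-(\frac12+\alpha)u$ and $\cL v=-(\frac12+\beta)v$, then $(1+f)|H_u|^2\in L^1$ and
\begin{align}
\int\langle H_u,H_v\rangle&=\frac{\alpha+\beta}2\int\langle\nabla u,\nabla v\rangle\,,\label{e:id0}\\
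\int F\,\langle H_u,H_v\rangle&=-\frac{(\alpha+\beta)(1-\alpha-\beta)}4\int Fuv\,,\label{e:id1}\\
\int\Hess_f(\nabla u,\nabla v)&=\frac{1-(\alpha-\beta)^2}4\int Fuv\,.\label{e:id2}
\end{align}
\end{Lem}

\begin{proof}
By \eqref{e:hyper}, eigenfunctions and their gradients are in $L^p$ for all $p<\infty$. By \eqref{e:comm},
\begin{equation}\label{e:boch}
\cL\langle\nabla u,\nabla v\rangle=2\langle H_u,H_v\rangle-(\alpha+\beta)\langle\nabla u,\nabla v\rangle\,.
\end{equation}
Take $v=u$ and integrate against $(1+f)\,\eta(f/j)$, where $\eta$ is a fixed cutoff. The drift Laplacian of this test function is bounded by a multiple of $1+f$, uniformly in $j$. Hence $(1+f)|H_u|^2\in L^1$. This applies to $F$ as well. Each integration by parts below therefore involves a vector field that is in $L^1$ together with its $\dv_f$, and so is justified.

Integrating \eqref{e:boch} gives \eqref{e:id0}. If $u_1,u_2,u_3$ are eigenfunctions of $-\cL$ with eigenvalues $\mu_i$, then integrating $u_3\,\cL(u_1u_2)$ gives
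\[
\int u_3\,\langle\nabla u_1,\nabla u_2\rangle=\frac{\mu_1+\mu_2-\mu_3}2\int u_1u_2u_3\,.
\]
In particular $\int F\langle\nabla u,\nabla v\rangle=\frac{\alpha+\beta}2\int Fuv$, and integrating \eqref{e:boch} against $F$ gives \eqref{e:id1}. Lastly,
\[
2\,\Hess_f(\nabla u,\nabla v)=\nabla_{\nabla u}\langle\nabla F,\nabla v\rangle+\nabla_{\nabla v}\langle\nabla F,\nabla u\rangle-\nabla_{\nabla F}\langle\nabla u,\nabla v\rangle\,.
\]
The integral of the right side is $\frac12\int Fuv$ times
\[
(\tfrac12+\alpha)(1+\beta-\alpha)+(\tfrac12+\beta)(1+\alpha-\beta)-(\alpha+\beta)=1-(\alpha-\beta)^2\,.\qedhere
\]
\end{proof}

By \eqref{e:id0}, a nonconstant eigenfunction has $\alpha\ge0$, with equality if and only if its Hessian vanishes. Next we see that an almost parallel vector field is close to a gradient from the bottom of the spectrum. Let $v_i$ be a complete system of nonconstant eigenfunctions, with eigenvalues $\frac12+\alpha_i$, scaled so that the $\nabla v_i$ are orthonormal.

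\begin{Lem}\label{l:approx}
If $X$ is a smooth compactly supported vector field, $c_i=\int\langle X,\nabla v_i\rangle$ and $\delta>0$, then
\[
\Big\|X-\sum_{\alpha_i\le\delta}c_i\nabla v_i\Big\|^2\le(4+\delta^{-1})\,\|\nabla X\|^2\,.
\]
\end{Lem}

\begin{proof}
The $H_{v_i}$ are orthogonal with $\|H_{v_i}\|^2=\alpha_i$, and $\int\langle\nabla X,H_{v_i}\rangle=\alpha_ic_i$ by \eqref{e:comm}. Bessel's inequality gives $\sum\alpha_ic_i^2\le\|\nabla X\|^2$. Parseval's identity for $\dv_fX$, integration by parts and the shrinker equation give
\[
\sum(\tfrac12+\alpha_i)\,c_i^2=\|\dv_fX\|^2=\tfrac12\|X\|^2+\int\nabla_iX_j\nabla_jX_i\ge\tfrac12\|X\|^2-\|\nabla X\|^2\,.
\]
Thus $\|X\|^2-\sum c_i^2\le4\|\nabla X\|^2$. Also $\sum_{\alpha_i>\delta}c_i^2\le\delta^{-1}\|\nabla X\|^2$, and the lemma follows.
\end{proof}

\section{Almost splitting implies splitting}

The main result of this section is a splitting theorem that does not refer to a model.

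\begin{Thm}\label{t:split}
There is a numerical constant $\delta>0$, and for each $K\ge1$ a constant $C_K$, with the following property. Let $M^n$ be a shrinker and $1\le k\le n$. Suppose that on $\{F<C_K\sqrt{k\log(k+1)}\}$:
\begin{enumerate}
\item[(A)] $S\ge\frac{n-k}2-1$ and $-\frac\delta K\,g\le\Hess_f\le g$.
\item[(B)] $|\R(\nabla f,\cdot,\cdot,\cdot)|\le\frac\delta K$ and, for symmetric $h$, $|\R(h)|\le K|h|$ and $|\Hess_f\circ\R(h)|\le\delta|h|$.
\item[(C)] There are smooth vector fields $X_\xi$, depending linearly on $\xi\in\RR^k$, with
\[
\tfrac12|\xi|\le|X_\xi|\le2|\xi|\,,\qquad|\nabla X_\xi|\le\delta|\xi|\,,\qquad\Hess_f(X_\xi,X_\xi)\ge\tfrac14|X_\xi|^2\,.
\]
\end{enumerate}
Then $M=N'\times\RR^k$ and $f=f'+\frac{|x|^2}4$ for a shrinker $(N',g',f')$.
\end{Thm}

In this section and the next, $C$ denotes a numerical constant. It does not depend on $n,k,K$ or on the small number $\delta$, which is fixed at the end of the proof.

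Let $V$ be the finite dimensional span of the $v_i$ with $0<\alpha_i\le\delta$, with the norm $\|\nabla u\|$. The operator $\cE=-\cL-\frac12$ is self-adjoint on $V$ with eigenvalues in $(0,\delta]$. The key estimate says that gradients of functions in $V$ avoid the directions in which $f$ is strictly convex.

\begin{Pro}\label{p:key}
If $\delta$ is small and {\rm(A)} and {\rm(B)} hold, then for all $u\in V$
\[
\Big|\int\Hess_f(\nabla u,\nabla u)\Big|\le C\delta\,\|\nabla u\|^2\,.
\]
\end{Pro}

\subsection{The cutoff}
Set
\[
m=k+m_0\,,\qquad\Gamma=\sqrt{7K/\delta}\,,\qquad\Lambda=\Gamma\sqrt m\,,\qquad\rho=16\,\Lambda\sqrt{\log m}\,.
\]
Here $m_0$ is large, depending only on $K$ and $\delta$; in particular $\rho\le m/4$ for all $k$. Once $\delta$ is fixed, we can choose $C_K$ so that $\rho\le C_K\sqrt{k\log(k+1)}$ for all $k$. The hypotheses will be used only on $\Omega=\{F<\rho\}$. Let $q=|\nabla f|^2$. By (A), $0\le q=f-S\le F+\frac k2+1$ on $\Omega$. Therefore
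\begin{equation}\label{e:q}
q\le m\quad\text{and}\quad|F|\le m\quad\text{on }\Omega\,,\qquad F\ge-m\quad\text{on }M\,.
\end{equation}

\begin{Lem}\label{l:tail}
We have $\nu(F\ge\frac\rho2)\le m^{-16}$, and $\int_{M\setminus\Omega}|\Hess_f|\,|\nabla u|^2\le\delta\|\nabla u\|^2$ for $u\in V$.
\end{Lem}

\begin{proof}
The function $\min\{F,\rho\}$ is $\sqrt m$-Lipschitz and has mean at most zero, so \eqref{e:conc} gives the first claim. By \eqref{e:hyper}, $\|F\|_{L^4}\le3\|F\|$, and then H\"older's inequality gives $\|F\|\le9\|F\|_{L^1}$. Since $\int F=0$ and $F\ge-m$, we get $\|F\|\le18m$. By \eqref{e:id0}, $\|\Hess_f\|\le18m$ too. Each $u\in V$ equals $P_2\tilde u$ for some $\tilde u\in V$ with $\|\nabla\tilde u\|\le\e^2\|\nabla u\|$. Thus $\|\nabla u\|_{L^8}\le\e^2\|\nabla u\|$ by \eqref{e:hyper}. The integral in question is at most
\[
\|\Hess_f\|\,\|\nabla u\|_{L^8}^2\,\nu(M\setminus\Omega)^{1/4}\le18\,\e^4m^{-3}\,\|\nabla u\|^2\,.\qedhere
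\]
\end{proof}

Fix a smooth function $\zeta$ on $\RR$ with $\zeta=0$ on $(-\infty,1]$, $\zeta''=1$ on $[2,\infty)$, $0\le\zeta''\le1$ and $|\zeta'''|\le2$. Define functions of $F\in[-m,\infty)$ by
\[
\theta=\exp\Big(-\zeta\Big(\frac{\rho-F}\Lambda\Big)\Big)\,,\qquad\chi=1-\theta\,,\qquad\phi=\int_{-m}^F\theta(s)\,ds\,.
\]
Then $\theta'\ge0$, and $\chi$ and the derivatives of $\theta$ have compact support in $\Omega$. The good terms below will carry the weight $w$, and the errors the weight $\omega$, where
\[
w=|F|\,\theta+F^2\,\theta'\,,\qquad\omega=Km\,\theta'+m(1+|F|)\,|\theta''|+m^2\,|\theta'''|\,.
\]

\begin{Lem}\label{l:cutoff}
On $M$ we have $\omega\le\delta(1+w)$, \ $0\le\phi\le1+w$, and $\cL^2\phi\ge w-C\delta(1+w)$.
\end{Lem}

\begin{proof}
Let $y=(\rho-F)/\Lambda$ and $z=\zeta'(y)\in[0,y_+]$. Then
\[
\Lambda\,\theta'=z\,\theta\,,\qquad\Lambda^2|\theta''|\le(1+z^2)\,\theta\,,\qquad\Lambda^3|\theta'''|\le4(1+z^3)\,\theta\,.
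\]
If $-m\le F\le\frac\rho2$, then $8\sqrt{\log m}\le y\le m$, so $\zeta(y)\ge\frac12(y-2)^2\ge18\log m$. Thus $\theta$ and its first three derivatives are at most $Cm^{-15}$. For $m_0$ large, each of $\omega$, $\phi$ and $|F|\theta$ is at most $\delta$ in this range.

If $F\ge\frac\rho2$, then $F\ge\Lambda\ge1$ and $z\le F/\Lambda$. Hence $Fz^2\theta\le F^2\theta'$ and $\Lambda z^3\theta\le F^2\theta'$. Since $m=\Gamma^{-2}\Lambda^2$, we get
\[
Km\,\theta'\le K\Gamma^{-2}w\,,\qquad m(1+F)|\theta''|\le2\Gamma^{-2}w\,,\qquad m^2|\theta'''|\le4\Gamma^{-4}w\,.
\]
So $\omega\le\delta w$ here. Moreover $\phi\le\delta+F\theta$, because $\theta$ is nondecreasing. This proves the first two claims.

For the third, apply $\cL$ to $\cL\phi=q\,\theta'-F\theta$ to get
\[
\cL^2\phi=F\theta+F^2\theta'+(\cL q-2q)\,\theta'+2\big(\langle\nabla q,\nabla f\rangle-qF\big)\theta''+q^2\theta'''\,.
\]
By \eqref{e:boch}, $\cL q=2|\Hess_f|^2-q\ge-q$. By (A), $|\langle\nabla q,\nabla f\rangle|\le2q$ on $\Omega$. With \eqref{e:q}, this gives $\cL^2\phi\ge w-2\delta-4\omega$.
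\end{proof}

\subsection{A Pohozaev inequality for Hessians}

\begin{Lem}\label{l:poho}
If $\psi$ is a smooth compactly supported function and $h$ is a smooth symmetric $2$-tensor, then
\begin{equation}\label{e:poho}
2\int\psi\,\big(\langle L^2h,h\rangle-|Lh|^2\big)=\int(\cL^2\psi)\,|h|^2-4\int\psi_{ij}\langle\nabla_ih,\nabla_jh\rangle-4J\,,
\end{equation}
where $J=\int\psi_j\langle\nabla_ih,[\nabla_i,\nabla_j]h\rangle+\int\langle(\nabla_{\nabla\psi}\R)(h),h\rangle$.
\end{Lem}

\begin{proof}
Let $Y=L(\psi h)-\psi Lh=2\nabla_{\nabla\psi}h+(\cL\psi)h$. The left side is $2\int\langle Lh,Y\rangle$. Integration by parts gives
\begin{align*}
\int\langle\cL h,2\nabla_{\nabla\psi}h\rangle&=\int\Big((\cL\psi)|\nabla h|^2-2\psi_{ij}\langle\nabla_ih,\nabla_jh\rangle-2\psi_j\langle\nabla_ih,[\nabla_i,\nabla_j]h\rangle\Big)\,,\\
\int\langle\cL h,(\cL\psi)h\rangle&=\int\Big(\tfrac12(\cL^2\psi)|h|^2-(\cL\psi)|\nabla h|^2\Big)\,,\\
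\int\langle2\R(h),Y\rangle&=-2\int\langle(\nabla_{\nabla\psi}\R)(h),h\rangle\,.
\end{align*}
Add these and multiply by two.
\end{proof}

\begin{Lem}\label{l:main}
Assume {\rm(A)} and {\rm(B)}. For $u\in V$, set $I(u)=\int(F-\phi)\big(\langle H_{\cE^2u},H_u\rangle-|H_{\cE u}|^2\big)$. Then
\begin{equation}\label{e:main}
\int(w-F)\,|H_u|^2\le-2I(u)+C\delta\int(1+w)\big(|H_u|^2+|H_{\cE u}|^2\big)\,.
\end{equation}
\end{Lem}

\begin{proof}
All the integrals are finite by Lemma \ref{l:ids}. Let $h=H_u$. By \eqref{e:comm} and \eqref{e:id0},
\begin{equation}\label{e:h}
Lh=\tfrac12h-H_{\cE u}\,,\qquad\|\dv_fh\|^2=\|\nabla\cE u\|^2\le\delta\|h\|^2\,.
\end{equation}
Choose the constant $c_0$ so that $\psi=F-\phi-c_0$ has compact support in $\Omega$; this is possible since $\psi'=\chi$. By \eqref{e:h}, $\langle L^2h,h\rangle-|Lh|^2=\langle H_{\cE^2u},H_u\rangle-|H_{\cE u}|^2$. This function has integral zero by \eqref{e:id0}, so the left side of \eqref{e:poho} is $2I(u)$. On the right side, we have $\cL^2\psi=F-\cL^2\phi$ and
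\[
\Hess_\psi=\chi\,\Hess_f-\theta'\,\nabla f\otimes\nabla f\ge-a\,g\,,\qquad\text{where }a=\tfrac\delta K\,\chi+m\,\theta'\,.
\]

To bound $J$, let $D_{rjs}=f_p\R_{prjs}$. The first integrand in $J$ has absolute value at most $2\chi|D||h||\nabla h|$. For the other one, the second Bianchi identity gives
\[
\langle(\nabla_{\nabla f}\R)(h),h\rangle=2f_p(\nabla_i\R_{prjs})h_{ij}h_{rs}=2(\nabla_iD_{rjs})h_{ij}h_{rs}-2\langle\Hess_f\circ\R(h),h\rangle\,.
\]
Multiply by $\chi$ and integrate the first term by parts. Using (B), $|\nabla\chi|\le\omega$ and \eqref{e:h}, we get
\begin{align*}
|J|&\le C\int|D|\,|h|\,\big(\chi|\nabla h|+\chi|\dv_fh|+|\nabla\chi||h|\big)+2\delta\int|h|^2\\
&\le C\int a\,|\nabla h|^2+C\int(\delta+\omega)\,|h|^2\,.
\end{align*}
Therefore \eqref{e:poho} and Lemma \ref{l:cutoff} give
\begin{equation}\label{e:almost}
2I(u)\le\int(F-w)\,|h|^2+C\delta\int(1+w)\,|h|^2+C\int a\,|\nabla h|^2\,.
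\end{equation}

It remains to bound the last term. By \eqref{e:h}, $\langle Lh,h\rangle\ge-\frac12|H_{\cE u}|^2$. So on $\Omega$
\[
|\nabla h|^2\le\tfrac12\cL|h|^2+2K|h|^2+\tfrac12|H_{\cE u}|^2\,.
\]
Integrate this against $a$, which has compact support in $\Omega$. We have $a\le Ka\le\delta+\omega$ and, by \eqref{e:q},
\[
|\cL a|=\big|\tfrac\delta K(F\theta'-q\theta'')+m(q\theta'''-F\theta'')\big|\le2\omega\,.
\]
Hence $\int a|\nabla h|^2\le C\int(\delta+\omega)(|h|^2+|H_{\cE u}|^2)$. Use this and $\omega\le\delta(1+w)$ in \eqref{e:almost}.
\end{proof}

\subsection{Integrating along the heat flow}

\begin{proof}[Proof of Proposition \ref{p:key}]
For $u\in V$ let $u_t=\e^{-t\cE}u$, which decays exponentially. For a function $b$ that is bounded by a multiple of $1+f$, define a symmetric bilinear form on $V$ by
\[
B_b(u,v)=\int_0^\infty\Big(\int b\,\langle H_{u_t},H_{v_t}\rangle\Big)dt\,.
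\]
Also let $T(u,v)=\int\Hess_f(\nabla u,\nabla v)$ and $\tau(u,v)=\frac14\int Fuv$. Norms of forms are operator norms on $V$. On pairs of eigenfunctions the $t$ integral gives the factor $(\alpha+\beta)^{-1}$. Hence Lemma \ref{l:ids} gives $B_1(u,u)=\frac12\|\nabla u\|^2$ and
\begin{align*}
B_F(u,v)&=-\tau(u,v)+\tau(\cE u,v)+\tau(u,\cE v)\,,\\
T(u,v)&=\tau(u,v)-\tau(\cE^2u,v)+2\tau(\cE u,\cE v)-\tau(u,\cE^2v)\,.
\end{align*}
Since $\|\cE\|\le\delta$, it follows for small $\delta$ that $\|\tau\|\le2\|T\|$ and
\begin{equation}\label{e:BT}
\|B_F+T\|\le C\delta\,\|T\|\,.
\end{equation}

Set $A=1+\|B_w\|+\|T\|$. By Lemma \ref{l:cutoff}, $0\le B_\phi\le B_1+B_w$, so $\|B_F\|+\|B_\phi\|\le CA$. Thus
\[
\Big|\int_0^\infty I(u_t)\,dt\Big|=\big|B_{F-\phi}(\cE^2u,u)-B_{F-\phi}(\cE u,\cE u)\big|\le C\delta^2A\,\|\nabla u\|^2\,.
\]
Apply \eqref{e:main} to $u_t$, integrate in $t$, and use \eqref{e:BT}. This gives
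\[
B_w(u,u)+T(u,u)\le C\delta A\,\|\nabla u\|^2\,.
\]
On the other hand, $B_w(u,u)\ge0$, and $T(u,u)\ge-2\delta\|\nabla u\|^2$ by (A) and Lemma \ref{l:tail}. So both $\|B_w\|$ and $\|T\|$ are at most $C\delta A$. For small $\delta$ this forces $A\le2$, and then $\|T\|\le C\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:split}]
Suppose that the eigenvalue $\frac12$ has multiplicity less than $k$. Let $\eta=\eta(F)\in[0,1]$ be a cutoff with compact support in $\Omega$, equal to one where $F\le\frac\rho2$, and with $|\eta'|\le1$. By counting dimensions, there is a unit vector $\xi$ such that $X=\eta X_\xi$ is orthogonal to all $\nabla v_i$ with $\alpha_i=0$. By (C) and Lemma \ref{l:tail},
\[
\tfrac13\le\|X\|\le2\,,\qquad\|\nabla X\|\le\delta+2\sqrt m\,m^{-8}\le2\delta\,,\qquad\int\Hess_f(X,X)\ge\tfrac1{36}\,.
\]
Lemma \ref{l:approx} gives $u\in V$ with $\|X-\nabla u\|^2\le C\delta$ and $\|\nabla u\|\le2$. Using (A) on $\Omega$ and Lemma \ref{l:tail} on its complement, we get
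\[
\int\Hess_f(\nabla u,\nabla u)\ge\tfrac1{36}-C\sqrt\delta\,.
\]
This contradicts Proposition \ref{p:key} when $\delta$ is a small enough numerical constant.

Hence there are $k$ eigenfunctions $x_1,\dots,x_k$ with eigenvalue $\frac12$. Their gradients are parallel and can be taken orthonormal, so $M=N'\times\RR^k$. The equation $\cL x_i=-\frac12x_i$ says that $\partial_{x_i}f=\frac12x_i$, so $f=f'+\frac{|x|^2}4$.
\end{proof}

\section{Rigidity with numerical constants}

To keep the constants free of the dimension, we use only two rules. A contraction between two tensors, with no trace taken inside either, has norm at most the product of their norms. Applying an endomorphism to one index multiplies the norm by at most its operator norm. In particular, under \eqref{e:close} the $g$ and $\bar g$ norms of tensors of rank at most four agree up to a factor $1+C\epsilon$.

\begin{proof}[Proof of Theorem \ref{t:einstein}]
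Assume \eqref{e:close} with $\epsilon\le c/K$. We check the hypotheses of Theorem \ref{t:split}, with $2K$ in place of $K$. The difference of the connections is
\[
\mathcal C^p_{ij}=\tfrac12\,g^{pr}\big(\bar\nabla_ig_{jr}+\bar\nabla_jg_{ir}-\bar\nabla_rg_{ij}\big)\,,
\]
so $|\mathcal C|+|\bar\nabla\mathcal C|\le C\epsilon$. The $(1,3)$ curvature tensors differ by two terms $\bar\nabla\mathcal C$ and two contractions of $\mathcal C$ with $\mathcal C$. Also $\overline\Ric$ is $\bar\nabla$-parallel, and $\Ric$ has operator norm at most one. Hence
\begin{equation}\label{e:curv}
|\R-\bar\R|\le C\epsilon\,,\qquad|\R(\nabla f,\cdot,\cdot,\cdot)|\le2|\nabla\Ric|\le C\epsilon\,,
\end{equation}
where we used the Ricci identity for $\nabla f$ and $\nabla\Hess_f=-\nabla\Ric$.

Let $\Pi$ be the $\bar g$-orthogonal projection onto the Euclidean directions. As an endomorphism, $\Hess_f=\frac12-\Ric$ satisfies
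\begin{equation}\label{e:proj}
|\Hess_f-\tfrac12\Pi|\le C\epsilon\,.
\end{equation}
View a symmetric $h$ as contravariant and $\R(h)$, $\bar\R(h)$ as endomorphisms. Then $|\bar\R(h)|_{\bar g}\le K|h|_{\bar g}$ and $\Pi\circ\bar\R(h)=0$. So \eqref{e:curv} and \eqref{e:proj} give $|\R(h)|\le2K|h|$ and $|\Hess_f\circ\R(h)|\le CK\epsilon|h|$. Finally, let $X_\xi$ be the pull-back of the constant field $\xi$ on $\RR^k$. Then $|\nabla X_\xi|=|\mathcal C(\cdot,X_\xi)|\le C\epsilon|\xi|$ and $\Pi X_\xi=X_\xi$. Thus (A), (B) and (C) hold when $c$ is small, and $M=N'\times\RR^k$.

Let $\Omega'$ be the part of $N'\times\{0\}$ in the sublevel set where closeness is assumed. It is open, and it is nonempty since $\min f\le\frac n2$. By \eqref{e:proj}, $\Ric$ has exactly $\ell$ eigenvalues above $\frac14$ at points of $\Omega'$, and $|\Ric^2-\frac12\Ric|\le C\epsilon$. Since $\Ric$ vanishes on $\RR^k$, we get
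\begin{equation}\label{e:ricN}
|\Ric_{N'}-\tfrac12g'|\le C\epsilon\quad\text{on }\Omega'\,.
\end{equation}
On a shrinker $\nabla S=2\Ric(\nabla f)$, so $\langle\nabla(2S-f),\nabla f\rangle\ge0$ on $\Omega'$. The downward gradient line of $f$ from $y\in\Omega'$ accumulates at a critical point $y_0\in\Omega'$, where $f=S$. Hence
\[
f(y)\le2S(y)-S(y_0)\le\tfrac\ell2+3\epsilon<\tfrac n2\,.
\]
It follows that $\Omega'=\{f'\le\frac\ell2+3\epsilon\}$ is compact as well as open, so $\Omega'=N'$. By \eqref{e:ricN}, $\overline\Ric$ is positive definite on $TN'$. Thus $\Psi$ followed by the projection to $N$ is a local diffeomorphism $N'\to N$, and hence a covering.
\end{proof}

For a round cylinder it remains to identify $N'$. The error $\epsilon_0$ can be much larger than the sectional curvature $\frac1{2(\ell-1)}$, so we first have to improve it.

\begin{proof}[Proof of Theorem \ref{t:round}]
Apply Theorem \ref{t:einstein} with $K=1$ and $\epsilon=\epsilon_0$. Then $M=N'\times\RR^k$, where $N'$ is diffeomorphic to $\Sp^\ell$ and satisfies \eqref{e:ricN}. The model has $|\bar\R|\le1$ and
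\[
\bar\R_{ijrs}=\tfrac2{\ell-1}\big(\overline\Ric_{ir}\overline\Ric_{js}-\overline\Ric_{is}\overline\Ric_{jr}\big)\,.
\]
On $TN'$ we have $|\overline\Ric-\frac12g'|\le C\epsilon$. With \eqref{e:curv}, this shows that the curvature tensor of $N'$ is within $C\epsilon$ of the one with constant curvature $\frac1{2(\ell-1)}$. So its Weyl part $W$ and its trace-free Ricci tensor $E$ satisfy $|W|+|E|\le C\epsilon$.

We claim that $|W|\le C\epsilon^2/\ell$. We may assume that $\ell\ge4$, since otherwise $W=0$. On $N'$, Hamilton's evolution equation \cite{H2} becomes $\cL\R=\R-2Q(\R)$, where $Q(\R)=\R^2+\R^\#$. Write $\R=\R_0+W$. We use three algebraic facts from \cite[Sections 1 and 2]{BW}. The trilinear form $\langle Q(\cdot,\cdot),\cdot\rangle$ is symmetric, $Q(W)$ is a Weyl tensor, and $Q(\R_0)$ has the same Weyl part as $\frac1{\ell-2}E\wedge E$. Together they give
\[
\langle Q(\R),W\rangle=\langle Q(W),W\rangle+\tfrac1{\ell-2}\langle E\wedge E,W\rangle\,.
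\]
Since $Q(W)$ is a fixed sum of contractions of $W$ with $W$, we get
\[
\tfrac12\cL|W|^2\ge|W|^2-C|W|^3-C\ell^{-1}|E|^2|W|\,.
\]
Evaluating this at a maximum of $|W|$ proves the claim when $\epsilon$ is small.

If $\ell\ge3$ and $E$ has eigenvalues $E_i$, then the curvature operator $\R_0$ has eigenvalues
\[
\frac S{\ell(\ell-1)}+\frac{E_i+E_j}{\ell-2}\ge\frac{1-C\epsilon}{2\ell}\,.
\]
So $N'$ has positive curvature operator. This also holds for $\ell=2$, since $S>0$. The normalized Ricci flow of such a metric converges to constant curvature, \cite{H1,H2,H3,BW}. As $N'$ is a soliton, it has constant curvature already, and so it is $\Sp^\ell$ with $f'=\frac\ell2$.
\end{proof}

\section{Propagation of closeness from small sets}

The next proposition holds for any smooth shrinker as the model.

\begin{Pro}\label{p:prop}
Let $(\Sigma^n,\bar g,\bar f)$ be a shrinker with $n\ge4$ and universal cover $\pi:\tilde\Sigma\to\Sigma$. Let $U\subset\Sigma$ be a nonempty open set such that $\tilde U=\pi^{-1}(U)$ is connected. Suppose that shrinkers $M_i^n$ contain $\epsilon_i$-copies of $U$, with $\epsilon_i\to0$. Then a subsequence, based at minimum points of $f_i$, converges in the pointed Gromov--Hausdorff sense to $\tilde\Sigma/G$, where $G\supset\pi_1(\Sigma)$ is a finite group of isometries that preserve $\bar f$. Moreover:
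\begin{enumerate}
\item[(a)] $\gamma\tilde U\cap\tilde U=\emptyset$ for every $\gamma\in G\setminus\pi_1(\Sigma)$.
\item[(b)] $\lim\int_{M_i}\e^{-f_i}\le|G|^{-1}\int_{\tilde\Sigma}\e^{-\bar f}$.
\item[(c)] If $G=\pi_1(\Sigma)$, then $(M_i,g_i,f_i)$ converges to $(\Sigma,\bar g,\bar f)$ smoothly on compact sets.
\end{enumerate}
\end{Pro}

We will use the compactness theorem of Li, Li and Wang, \cite[Theorems 1.1 and 1.2]{LLW}. If $n\ge4$ and $\int_{M_i}\e^{-f_i}$ is bounded away from zero, then a subsequence of $(M_i,g_i,f_i)$, based at minimum points, converges to a complete length space $X$ with a function $f_\infty$. The set $X_\reg$ of points with Euclidean tangent cones is a smooth open $n$-manifold satisfying the shrinker equation, and the convergence is smooth there. The space $X$ is the completion of $X_\reg$ in its length metric, the complement of $X_\reg$ has Minkowski dimension at most $n-4$, and $\int_{M_i}\e^{-f_i}\to\int_{X_\reg}\e^{-f_\infty}$.

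We also use that soliton metrics are real analytic, \cite{I}, and Myers' extension theorem, \cite[Chapter VI, \S6]{KN}. It says that a germ of a local isometry from an analytic manifold to a complete analytic manifold can be continued along every path. If both manifolds are complete and simply connected, then the germ extends to a global isometry.

\begin{proof}[Proof of Proposition \ref{p:prop}]
\textbf{Step 1: The limit contains $U$.}
Let $\Phi_i:U\to M_i$ be the embeddings. They bound $\int_{M_i}\e^{-f_i}$ from below, so we get a limit $X$. By \eqref{e:growth} and the Arzel\`a--Ascoli theorem, we can assume that $\Phi_i$ converges to a map $\Phi:U\to X$ with $f_\infty\circ\Phi=\bar f$.

Suppose that $\overline{B_{4s}(y)}\subset U$. Since $\Phi_i$ is an embedding between manifolds of the same dimension, a curve that starts in $\Phi_i(B_s(y))$ and leaves $\Phi_i(B_{4s}(y))$ has length at least $(3-o(1))s$. It follows that $\Phi$ is injective and maps $B_s(y)$ isometrically onto $B_s(\Phi(y))$. Thus $\Phi(U)\subset X_\reg$, and $\Phi$ is smooth by the Myers--Steenrod theorem.

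\smallskip
\textbf{Step 2: Analytic continuation.}
Consider the space of germs of local isometries from $\tilde\Sigma$ to $X_\reg$. Let $Z$ be the connected component that contains the germs of $\Phi\circ\pi$. It is a Riemannian manifold, and the source and target maps
\[
\sigma:Z\to\tilde\Sigma\,,\qquad\beta:Z\to X_\reg
\]
are local isometries. Myers' theorem, applied to the inverse germs, shows that $\beta$ lifts paths. So $\beta$ is a covering. If $\beta(z)=\beta(z')$, then the germ $z^{-1}\circ z'$ extends to an isometry of $\tilde\Sigma$, and composition with this isometry preserves $Z$. Let $G$ be the group of isometries $\gamma$ of $\tilde\Sigma$ for which $z\mapsto z\circ\gamma^{-1}$ preserves $Z$. Then $G$ is the deck group of $\beta$, $X_\reg=Z/G$, and $\sigma$ is $G$-equivariant.

\smallskip
\textbf{Step 3: Generic homotopies lift.}
Let $z_0\in Z$, and let $c:[0,1]^2\to\tilde\Sigma$ be a smooth family of paths $c(a,\cdot)$ starting at $\sigma(z_0)$. Suppose that $c(0,\cdot)$ lifts to a path in $Z$ from $z_0$. We claim that $c$ is a $C^1$ limit of maps that lift to $Z$ and are constant on $[0,1]\times\{0\}$, with the lifts converging on $\{0\}\times[0,1]$ to the given one.

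Fix an orthonormal frame $e_0$ at $z_0$. Let $\xi(a,t)\in\RR^n$ be the components of $\partial_tc$ in the parallel transport of $\sigma_*e_0$ along $c(a,\cdot)$. For each $a$, consider the following ODE on the orthonormal frame bundle of a Riemannian $n$-manifold: the frame is parallel, and its base point has velocity $\xi(a,t)$ in this frame. The ODE commutes with local isometries. Its flow preserves the natural volume on the frame bundle, since the standard horizontal vector fields are divergence free.

Let $O$ be a small neighborhood of $e_0$ on which $\beta_*$ is injective, and such that for $a=0$ the solutions in $Z$ starting in $O$ exist up to $t=1$. For $e\in O$, the solutions in $\tilde\Sigma$ starting at $\sigma_*e$ always exist. Their base points define a map $c^e:[0,1]^2\to\tilde\Sigma$. It depends smoothly on $e$, has $c^{e_0}=c$, and is $\lambda$-Lipschitz with $\lambda$ independent of $e$. The solutions in $Z$ starting at $e$ lift $c^e$ wherever they exist. Since $\beta$ is a covering, they exist exactly as long as the solutions in $X_\reg$ starting at $\beta_*e$.

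Call $e$ bad if for some $a$ the solution in $X_\reg$ does not reach $t=1$, and let $a_*>0$ be the least such $a$. The base points define a $\lambda$-Lipschitz map $[0,a_*)\times[0,1]\to X_\reg$. Its continuous extension to $a=a_*$ must meet $X\setminus X_\reg$. Otherwise the solutions would stay in a compact set, and the solution for $a_*$ would exist. So, for every integer $j$, there is a point $(a,t)$ of the grid $(j^{-1}\mathbf Z)^2\cap[0,1]^2$ at which the solution exists and its base point is within $2\lambda/j$ of $X\setminus X_\reg$.

All these base points lie in a fixed ball. By the Minkowski dimension bound, the part of this ball within $2\lambda/j$ of $X\setminus X_\reg$ has volume $O(j^{-3})$. There are $(j+1)^2$ grid points and the flow preserves volume, so the bad frames have outer measure $O(j^{-1})$. Thus almost no frame is bad. Taking good frames $e\to e_0$ proves the claim.

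\smallskip
\textbf{Step 4: Identifying the limit.}
Join $z_0,z_1\in Z$ by a smooth path. Since $\tilde\Sigma$ is simply connected, the projected path is homotopic, with fixed endpoints, to a minimizing geodesic. Apply Step 3 to this homotopy. In the approximating maps, the length of the side $t=1$ tends to zero, and the length of the side $a=1$ tends to $d(\sigma z_0,\sigma z_1)$. Hence $d_Z(z_0,z_1)\le d(\sigma z_0,\sigma z_1)$, and so $\sigma$ preserves distances. Applying Step 3 to $c(a,t)=c_1(at)$, for an arbitrary smooth path $c_1$ from $\sigma(z_0)$, shows that $\sigma(Z)$ is dense.

We can therefore regard $Z$ as an open subset of its completion $\tilde\Sigma$. It contains $\tilde U$, and $\beta=\Phi\circ\pi$ there. Clearly $\pi_1(\Sigma)\subset G$. The function $f_\infty\circ\beta-\bar f$ has zero Hessian on $Z$ and vanishes on $\tilde U$, so it vanishes identically. Thus $G$ preserves $\bar f$, and
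\[
|G|\int_{X_\reg}\e^{-f_\infty}=\int_Z\e^{-\bar f}\le\int_{\tilde\Sigma}\e^{-\bar f}<\infty\,.
\]
So $G$ is finite and (b) holds. Taking completions gives $X=\tilde\Sigma/G$.

If $\gamma\in G$ and both $y$ and $\gamma y$ lie in $\tilde U$, then $\Phi(\pi y)=\Phi(\pi\gamma y)$. Since $\Phi$ is injective, $\gamma y=\gamma'y$ for some $\gamma'\in\pi_1(\Sigma)$. Since $G$ acts freely on $Z$, we get $\gamma=\gamma'$. This gives (a). If $G=\pi_1(\Sigma)$, then $X=\Sigma=X_\reg$, which gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:radius}]
Let $M_i$ contain $\epsilon_i$-copies of the set $U$ in question, with $\epsilon_i\to0$. It suffices to prove each conclusion along a subsequence. We first check that $G=\pi_1(\Sigma)$ in Proposition \ref{p:prop}.

In (1), $\tilde U$ is a sublevel set of $\bar f$. It is therefore $G$-invariant, and (a) applies. In (2), suppose that $r>\pi\sqrt{(\ell-1)/2}$. The group $G$ preserves the core, whose diameter is $\pi\sqrt{2(\ell-1)}<2r$. So $B_r(o)$ meets all of its translates, and (a) applies again. In (3), part (b) gives $|G|\le1/\kappa<2$.

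In each case $M_i\to\Sigma$ smoothly on compact sets. By \eqref{e:growth}, the sublevel sets in Theorems \ref{t:round} and \ref{t:einstein} lie in balls of fixed radius about the base points, so these theorems apply for large $i$. This proves the positive assertions in (2) and (3).

In (1), we get $M_i=N_i'\times\RR^k$ with $N_i'\times\{0\}\subset\{f_i<\frac n2\}$. The Euclidean coordinates on $M_i$ have parallel orthonormal gradients and satisfy $2\langle\nabla f_i,\nabla x_j\rangle=x_j$. A subsequence of them therefore converges smoothly to orthonormal linear coordinates on $\Sigma$. Their common zero sets $N_i'$ then converge smoothly, as graphs, to $N\times\{0\}$. This proves (1).

Finally, if $r\le\pi\sqrt{(\ell-1)/2}$, then $B_r(o)$ embeds in $\mathbf{RP}^\ell\times\RR^k$ preserving the metric and the potential. This shrinker has exactly half the weighted volume of $\Sigma$. So the thresholds in (2) and (3) are sharp.
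\end{proof}

\begin{thebibliography}{LLW}

\bibitem[BE]{BE} D. Bakry and M. \'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985.

\bibitem[BGL]{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

\bibitem[BL]{BL} R. Bamler and Y. Lai, \emph{Cylindrical Ricci flows and the PDE-ODI principle}, arXiv:2611.29246.

\bibitem[BW]{BW} C. B\"ohm and B. Wilking, \emph{Manifolds with positive curvature operators are space forms}, Ann. of Math. 167 (2008).

\bibitem[CZ]{CZ} H.-D. Cao and D. Zhou, \emph{On complete gradient shrinking Ricci solitons}, J. Differential Geom. 85 (2010).

\bibitem[ChZ]{ChZ} P.-Y. Chan and Y. Zhang, \emph{Rigidity and gap theorems for Ricci shrinkers}, arXiv:2605.08884.

\bibitem[Ch]{Ch} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. 82 (2009).

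\bibitem[CxZ]{CxZ} X. Cheng and D. Zhou, \emph{Eigenvalues of the drifted Laplacian on complete metric measure spaces}, Commun. Contemp. Math. 19 (2017).

\bibitem[CM]{CM} T. H. Colding and W. P. Minicozzi II, \emph{Singularities of Ricci flow and diffeomorphisms}, arXiv:2109.06240.

\bibitem[FL]{FL} H. Fang and Y. Li, \emph{On the rigidity of generalized cylinders}, arXiv:2611.33641.

\bibitem[GK]{GK} Y. Giga and R. Kohn, \emph{Asymptotically self-similar blow-up of semilinear heat equations}, Comm. Pure Appl. Math. 38 (1985).

\bibitem[H1]{H1} R. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. 17 (1982).

\bibitem[H2]{H2} R. Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. 24 (1986).

\bibitem[H3]{H3} R. Hamilton, \emph{The Ricci flow on surfaces}, Contemp. Math. 71 (1988).

\bibitem[HM]{HM} R. Haslhofer and R. M\"uller, \emph{A compactness theorem for complete Ricci shrinkers}, Geom. Funct. Anal. 21 (2011).

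\bibitem[HN]{HN} H.-J. Hein and A. Naber, \emph{New logarithmic Sobolev inequalities and an $\epsilon$-regularity theorem for the Ricci flow}, Comm. Pure Appl. Math. 67 (2014).

\bibitem[I]{I} T. Ivey, \emph{Local existence of Ricci solitons}, Manuscripta Math. 91 (1996).

\bibitem[KN]{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of differential geometry}, Vol. I, Interscience, 1963.

\bibitem[LLW]{LLW} H. Li, Y. Li and B. Wang, \emph{On the structure of Ricci shrinkers}, J. Funct. Anal. 280 (2021); arXiv:1809.04049.

\bibitem[LW]{LW} Y. Li and B. Wang, \emph{Rigidity of the round cylinders in Ricci shrinkers}, arXiv:2108.03622.

\bibitem[LZ]{LZ} Y. Li and W. Zhang, \emph{On the rigidity of Ricci shrinkers}, arXiv:2305.06143.

\end{thebibliography}

\end{document}
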